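# Simulating Quantum Field Theories with Boundaries in Curved Spacetimes to Fourth Order Using Nearest-Neighbor Spin Systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how accurately an open chain of $L$ spins simulates a Majorana field in a $(1+1)$-dimensional curved spacetime with timelike boundaries. For the chain of Kinoshita, Murata, Yamamoto and Yoshii, we prove that smeared correlation functions converge with error $O(L^{-1})$ for every smooth metric that is initially stationary. The tuning of the free function $p$ at the boundaries is not needed for this: its sign alone selects the boundary condition. We then construct explicit bulk and boundary couplings, still between nearest neighbors, which reduce the error to $O(L^{-4})$. The construction covers the same spacetimes, any mass, and both pairs of boundary conditions that have no unpaired Majorana mode. It has no spurious low-energy levels. Finally, we show that no chain of this type with a uniform bulk reproduces the relativistic dispersion relation beyond fourth order.

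## 1 Introduction

Boundaries and time-dependent geometry both change the vacuum of a quantum field theory (QFT). Particle creation by moving mirrors is a classic example [1]. Spin systems make such effects accessible to quantum simulation, since a geometry can be written into their couplings. The number of available spins is limited, however, so the rate at which a chain approaches the field theory matters.

Kinoshita, Murata, Yamamoto and Yoshii gave a dictionary between nearest-neighbor spin chains and Majorana fields in two-dimensional spacetimes [2], and extended it to open chains [3]. It contains a free function $p$. By comparing the lattice equations at the end sites with the continuum boundary conditions, they found that $|p|$ should take a particular value at each end. They tested this numerically in flat spacetime, without an error bound. The prescription has since been used in simulations of black holes [4, 5].

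Corrections to the continuum limit are well studied for uniform, static chains. In the XY chain, the leading irrelevant bulk operator drops out at anisotropy $\sqrt3/2$ [6, 7]. Campostrini, Pelissetto and Vicari absorbed further corrections into nonlinear scaling fields and an effective length, but found that open ends leave a correction of relative order $L^{-2}$ even at this anisotropy [7]. Symanzik's improvement program [8] has recently been formulated for lattice Hamiltonians [9]. Rigorous error bounds for free conformal fields on a circle were obtained by Osborne and Stottmeister [10].

This paper treats time-dependent curved spacetimes with boundaries and establishes three results.

1. The chain of Ref. [3] converges with error $O(L^{-1})$ whenever $p$ is nonzero at the ends, and the sign of $p$ fixes the boundary condition. Such insensitivity is expected from universality, as Lüscher argued for lattice QCD [11].
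2. A new choice of couplings in the same Hamiltonian gives error $O(L^{-4})$. This is our main result. An accuracy $\delta_0$ then needs $O(\delta_0^{-1/4})$ spins instead of $O(\delta_0^{-1})$.
3. Fourth order is the best possible for the dispersion relation of a uniform chain of this type.

The leading bulk anisotropy of our chain is that of Refs. [6, 7]. Our treatment of the ends borrows the weighted and shifted end points of summation-by-parts methods [12–14], and the observation that a lower local order suffices at a boundary [15]. The standard fourth-order versions of those methods use wider stencils, which would produce multi-spin interactions.

Section 2 reviews the two theories and reduces the quantum problem to a classical estimate. Section 3 finds the boundary condition realized for general $p$. Section 4 constructs the fourth-order chain. Section 5 compares the chains in flat spacetime and derives the limit on their accuracy. Section 6 summarizes the results, and the appendices supply the longer calculations.

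## 2 Spin systems as simulators of Majorana fermions with boundaries

### 2.1 Continuum theory

We follow the conventions of Ref. [3], with the removable phase $\zeta$ set to zero. The metric on $0\le x\le\ell$ is

$$ds^2=-\alpha^2dt^2+\gamma^2(dx-\beta dt)^2 .$$

For a Majorana field of mass $m$, let $u=(a,b)^T$ be the spinor multiplied by $\gamma^{1/2}$. Put $v=\alpha/\gamma$ and $\mu=m\alpha$. Writing a dot for $\partial_t$ and a prime for $\partial_x$, the field equation is

$$\dot u=Ku,\qquad K=-A\partial_x-\tfrac12A'-\mu J,\qquad A=\beta+v\sigma^x,\quad J=i\sigma^y. \tag{2.1}$$

At a timelike boundary, $JA$ has eigenvalues $\pm p_*$, where $p_*=\sqrt{v^2-\beta^2}$. Denote its eigenvectors by $e_\pm$. The boundary conditions allowed in Ref. [3] are

$$u(t,0)\parallel e_{s_0},\qquad u(t,\ell)\parallel e_{s_\ell},\qquad s_0,s_\ell=\pm1. \tag{2.2}$$

They conserve $(u_1,u_2)=\int u_1^Tu_2\,dx$. For $\beta=0$, the sign $-1$ means $a=0$ and the sign $+1$ means $b=0$.

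We make the following assumptions throughout.

- The functions $\alpha>0$, $\gamma>0$ and $\beta$ are smooth up to a final time $t_f$.
- Both boundaries are timelike, so that $|\beta|<v$ there.
- For $t\le0$ the metric is independent of time and $|\beta|<v$ everywhere.

Horizons may form at $t>0$.

We use two standard facts. First, a symmetric hyperbolic system with smooth coefficients, a noncharacteristic boundary and a maximal conservative boundary condition has a unique smooth solution for smooth data that are compatible with the boundary condition to all orders [16]. This applies to Eqs. (2.1) and (2.2) in both time directions, in particular for data vanishing near the ends. Below, a *solution* means a smooth, possibly complex, solution of these equations.

Second, for $t\le0$, $K$ is a regular skew-adjoint ordinary differential operator. It has an orthonormal basis of modes $K\phi=i\omega\phi$. The eigenvalues are simple and grow linearly with the mode number, and $\|\phi\|_{C^N}\le C_N(1+|\omega|)^{N+1}$. A solution lies in the domain of every power of $K$, so its expansion coefficients decrease faster than any power of $\omega$.

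Let $\Phi(u)$ be the inner product of a solution $u$ with the field operator. It is independent of time, and $\{\Phi(u_1),\Phi(u_2)\}=(u_1,u_2)$. Write $u=u^++u^0+u^-$ according to the sign of $\omega$. The initial vacuum is annihilated by every $\Phi(u^+)$.

### 2.2 Discrete theory

Given real $2\times2$ matrices $T_j(t)$ and real numbers $q_j(t)$, consider

$$H=-\frac1{4\varepsilon}\sum_{j=1}^{L-1}\Big(T_j^{12}\sigma_j^x\sigma_{j+1}^x-T_j^{21}\sigma_j^y\sigma_{j+1}^y-T_j^{11}\sigma_j^x\sigma_{j+1}^y+T_j^{22}\sigma_j^y\sigma_{j+1}^x\Big)-\frac1{2\varepsilon}\sum_{j=1}^Lq_j\sigma_j^z. \tag{2.3}$$

The Jordan–Wigner operators $\psi_j=2^{-1/2}\big(\prod_{l<j}\sigma_l^z\big)(-\sigma_j^y,\sigma_j^x)^T$ obey $\dot\psi=K_\varepsilon\psi$, where

$$(K_\varepsilon w)_j=-\frac1{2\varepsilon}\big(T_jw_{j+1}-T_{j-1}^Tw_{j-1}-2q_jJw_j\big),\qquad w_0=w_{L+1}=0. \tag{2.4}$$

The matrix $K_\varepsilon$ is real and antisymmetric.

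The dictionary of Ref. [3] takes $\varepsilon=\ell/L$ and $x_j=\varepsilon(j-j_0)$, where we fix $j_0\in[0,1]$, and sets

$$T_j=(A+pJ)(x_j),\qquad q_j=\big(p-\tfrac12\varepsilon p'-\varepsilon\mu\big)(x_j). \tag{2.5}$$

Its prescription for the ends is

$$p(t,0)=-s_0\,p_*(t,0),\qquad p(t,\ell)=s_\ell\,p_*(t,\ell). \tag{2.6}$$

We take $p$ to be smooth, and independent of time for $t\le0$.

### 2.3 From classical solutions to correlation functions

Put $(w,\tilde w)_\varepsilon=\varepsilon\sum_jw_j^T\tilde w_j$ and $\|w\|^2=(\bar w,w)_\varepsilon$. For a lattice function $w(t)$, define $\Phi_\varepsilon(t,w)=\sqrt\varepsilon\sum_jw_j(t)^T\psi_j(t)$. The equal-time anticommutator of two such operators is $(w,\tilde w)_\varepsilon$, and

$$\|\Phi_\varepsilon(t,w)\|\le\|w\|,\qquad \frac d{dt}\Phi_\varepsilon(t,w)=\Phi_\varepsilon(t,\dot w-K_\varepsilon w). \tag{2.7}$$

We call $\dot w-K_\varepsilon w$ the *residual* of $w$. All estimates refer to $L\to\infty$ with the metric, the solutions and a bounded time interval held fixed.

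Suppose that each solution $u$ has a lattice image $\mathcal Eu$ with the following properties, for some $k$ and $N$.

- **(i)** $\mathcal Eu(t)$ is obtained from $u(t)$ by a real linear map. This map is bounded on $C^N$ uniformly in $\varepsilon$ and is independent of time for $t\le0$.
- **(ii)** The residual of $\mathcal Eu$ has norm at most $C\varepsilon^k\|u(t)\|_{C^N}$.
- **(iii)** $(\mathcal Eu_1,\mathcal Eu_2)_\varepsilon=(u_1,u_2)+O(\varepsilon^k)$.

Consider a product of an even number of operators $\Phi_\varepsilon(t_i,\mathcal Eu_i)$ in any ground state $|0\rangle$ of $H(0)$. By Eq. (2.7) and (ii), moving all of them to $t=0$ changes the product by $O(\varepsilon^k)$ in operator norm.

For a mode with $\omega>0$, (i) and (ii) give

$$\|(K_\varepsilon-i\omega)\mathcal E\phi\|\le C\varepsilon^k(1+\omega)^{N+1}. \tag{2.8}$$

Expand $\mathcal E\phi$ in eigenvectors of $-iK_\varepsilon$. The part with positive eigenvalues gives an operator that lowers the energy and so annihilates $|0\rangle$. The norm of the rest is at most the right-hand side of Eq. (2.8) divided by $\omega$. Summing over modes gives

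$$\Phi_\varepsilon(0,\mathcal Eu^+)|0\rangle=O(\varepsilon^k),\qquad \langle0|\Phi_\varepsilon(0,\mathcal Eu^-)=O(\varepsilon^k).$$

Now split each $u_i$ into its three parts. Anticommute the $+$ parts to the right and the $-$ parts to the left. Up to $O(\varepsilon^k)$, only anticommutators and even products of zero-mode operators remain. There is at most one zero mode, so these products are also numbers fixed by an anticommutator. The same steps evaluate the continuum correlator, and (iii) shows that the anticommutators agree. Therefore

$$\big\langle\Phi_\varepsilon(t_1,\mathcal Eu_1)\cdots\Phi_\varepsilon(t_{2n},\mathcal Eu_{2n})\big\rangle=\big\langle\Phi(u_1)\cdots\Phi(u_{2n})\big\rangle+O(\varepsilon^k). \tag{2.9}$$

This argument needs neither a gap nor a unique ground state on the lattice.

## 3 Boundary conditions realized by open spin systems

### 3.1 Lattice equation near a boundary

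Consider the chain (2.5) with $p(t,0)\ne0$, without imposing Eq. (2.6). Freezing the coefficients at $x=0$ replaces $-2\varepsilon K_\varepsilon$ by

$$(\mathcal F\varphi)_j=(A+pJ)\varphi_{j+1}-(A-pJ)\varphi_{j-1}-2pJ\varphi_j .$$

Define

$$s=-\operatorname{sgn}p,\qquad r=\frac{|p|-p_*}{|p|+p_*},\qquad |r|<1. \tag{3.1}$$

Write $\varphi_j=\xi_je_s+\eta_je_{-s}$ and $\Delta\xi_j=\xi_{j+1}-\xi_j$. Since $J^2=-1$,

$$J(\mathcal F\varphi)_j=s(|p|+p_*)\big[(\Delta\xi_j-r\Delta\xi_{j-1})e_s+(r\Delta\eta_j-\Delta\eta_{j-1})e_{-s}\big]. \tag{3.2}$$

Thus $\mathcal F$ annihilates constants and the decaying sequence $r^je_s$, where $r^0=1$ also for $r=0$.

Equation (3.2) also lets us remove residuals concentrated near the end. Call $\rho_j(t)$ *localized* if it is a linear combination of finitely many derivatives of $u$ at the boundary, with $\varepsilon$-independent coefficients that decay exponentially in $j$ together with their time derivatives. For such $\rho$, the equation $\mathcal F\varphi=-2\rho$ on $j\ge1$ takes the form

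$$\Delta\xi_j-r\Delta\xi_{j-1}=\rho_j^{(1)},\qquad r\Delta\eta_j-\Delta\eta_{j-1}=\rho_j^{(2)}$$

with localized right-hand sides. It is solved by

$$\Delta\xi_j=\sum_{i=1}^jr^{j-i}\rho_i^{(1)},\qquad \Delta\eta_j=-\sum_{i>j}r^{i-j-1}\rho_i^{(2)}\qquad(j\ge0). \tag{3.3}$$

These differences decay exponentially, so $\varphi$ is a constant plus a localized sequence. We use the free additive constants to set $\varphi_0=0$.

Let $\chi(x)$ be a smooth cutoff equal to one near $0$ and to zero near $\ell$. The residual of $\varepsilon^k\chi(x_j)\varphi_j$ is $-\varepsilon^{k-1}\rho_j+O(\varepsilon^k)$. Indeed, the bulk stencil gives $O(1)$ on the smooth function $\chi$ times a constant. On the localized part, the couplings differ from the frozen ones by $O(j\varepsilon)$, and the factor $j$ is absorbed by the decay. The time derivative is $O(\varepsilon^k)$.

Hence a localized residual of size $\varepsilon^{k-1}$ can be reduced to $O(\varepsilon^k)$ by a correction of size $O(\varepsilon^k)$. At $x=\ell$ the sequences must decay toward smaller $j$. This exchanges the roles of $\xi$ and $\eta$, so the decaying direction there is $e_{\operatorname{sgn}p}$.

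### 3.2 Continuum limit for general $p$

Suppose that $p$ never vanishes on either boundary, and let $u$ be a solution with

$$s_0=-\operatorname{sgn}p(t,0),\qquad s_\ell=\operatorname{sgn}p(t,\ell). \tag{3.4}$$

With $r_0$ and $r_\ell$ given by Eq. (3.1) at the two ends, set

$$w_j=u(t,x_j)-r_0^{\,j}\,u(t,0)-r_\ell^{\,L+1-j}\,u(t,\ell). \tag{3.5}$$

Here and below, functions are continued to virtual sites by Taylor polynomials of sufficiently high degree. Overlaps between the two ends are exponentially small.

For the first term, Taylor expansion of Eq. (2.5) gives

$$T_ju(x_{j+1})-T_{j-1}^Tu(x_{j-1})-2q_jJu(x_j)=-2\varepsilon(Ku)(x_j)+O(\varepsilon^2),$$

so its bulk residual is $O(\varepsilon)$. By Eq. (3.4), the other two terms are annihilated by the frozen operators. They leave localized residuals of order one, plus $O(\varepsilon)$. Finally, Eq. (3.5) is $O(\varepsilon)$ at $j=0$ and $j=L+1$. Setting these two values to zero adds another localized residual of order one.

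The correction of Section 3.1 with $k=1$ now turns $w$ into a map $\mathcal E$ satisfying (i) and (ii). Property (iii) holds because the Riemann sum has error $O(\varepsilon)$, and the boundary terms contribute $O(\varepsilon)$ to the inner product. If $u(t)$ vanishes near the ends, all corrections vanish and $(\mathcal Eu)_j=u(t,x_j)$. We have proved the following.

**Result 1.** *Let $p$ be nonzero on both boundaries and otherwise arbitrary. Then the chain (2.5) satisfies Eq. (2.9) with $k=1$, for the QFT with boundary conditions (3.4). In particular, for smooth $f_i$ supported in $(0,\ell)$, the even correlators of $\sqrt\varepsilon\sum_jf_i(x_j)^T\psi_j(t_i)$ agree with those of the smeared field up to $O(L^{-1})$.*

This covers all four pairs of boundary conditions, and allows zeros of $p$ and horizons in the interior.

The prescription (2.6) is the special case $r_0=r_\ell=0$, in which the leading boundary layer is absent. For $0<|p|<p_*$ the layer alternates in sign. This is the oscillation found for flat spacetime in Ref. [3]. Its norm is $O(\sqrt\varepsilon)$, so it does not change the limiting theory.

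## 4 Fourth-order spin system

Every spacetime of Section 2.1 admits conformal coordinates in which the boundaries are at rest and the metric is initially independent of time (Appendix A). In these coordinates $v=1$ and $\beta=0$, and the geometry enters Eq. (2.1) only through $\mu(t,x)$:

$$\dot a=-Db,\qquad \dot b=D^Ta,\qquad D=\partial+\mu,\quad D^T=-\partial+\mu, \tag{4.1}$$

where $\partial=\partial_x$.

We impose $a(t,0)=b(t,\ell)=0$, as in the example of Ref. [3]. The other pair with $s_\ell=-s_0$ follows by exchanging $a$ and $b$ and reversing the sign of $\mu$. The pairs with $s_\ell=s_0$ have a single zero mode, such as $a=0$, $b=\exp(-\int\mu\,dx)$. Since the levels of $K_\varepsilon$ come in pairs $\pm\omega$, no chain (2.3) matches those spectra level by level, and we do not treat them in this section.

### 4.1 Bulk couplings

Define

$$\theta=\frac1{\sqrt3},\qquad \lambda_\pm=\theta\pm\frac12,\qquad c=1+\frac{\varepsilon^2\mu^2}{12}+\frac{\theta\varepsilon^3\mu''}{48}.$$

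Note that $\lambda_+-\lambda_-=1$ and $\lambda_+\lambda_-=1/12$. With $x_{j+1/2}=x_j+\varepsilon/2$, we choose

$$\begin{aligned}
T_j^{12}&=\lambda_+(2c+\varepsilon\mu)(x_{j+1/2}),&\qquad T_j^{11}&=-\tfrac{\varepsilon^2}{24}\,\dot\mu\big(x_{j+1/2}+\tfrac{\theta\varepsilon}2\big),\\
T_j^{21}&=-\lambda_-(2c-\varepsilon\mu)(x_{j+1/2}),& T_j^{22}&=\tfrac{\varepsilon^2}{24}\,\dot\mu\big(x_{j+1/2}-\tfrac{\theta\varepsilon}2\big),\\
q_j&=\big(2\theta c-\tfrac12\varepsilon\mu\big)(x_j).
\end{aligned}\tag{4.2}$$

At leading order this is Eq. (2.5) with $p=2/\sqrt3$, which violates Eq. (2.6).

We sample the two components of the field at different points:

$$(Eu)_j=\begin{pmatrix}\hat a(x_j+\theta\varepsilon/2)\\ \hat b(x_j-\theta\varepsilon/2)\end{pmatrix},\qquad \hat a=(1+\tfrac12X)a,\quad \hat b=(1-\tfrac12X)b. \tag{4.3}$$

Here $X$ is the formally antisymmetric operator

$$X=\frac{\varepsilon^2}{12}\Big(\mu\partial+\frac{\mu'}2\Big)+\frac{\theta\varepsilon^3}{36}\partial^3 .$$

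To compute the residual, introduce the notation

$$[f\partial^n]g(x)=\partial_y^n\{f(x+y/2)g(x+y)\}\big|_{y=0}.$$

Write the block of $K_\varepsilon$ that maps $b$ to $a$ as $-B$. At the point $x=x_j+\theta\varepsilon/2$,

$$(B\hat b)(x)=\sum_{i=-1}^1B_i(x+y_i/2)\,\hat b(x+y_i),\qquad y_i=(i-\theta)\varepsilon,$$

where $B_{\pm1}=\lambda_\pm(c/\varepsilon\pm\mu/2)$ and $B_0=-2\theta c/\varepsilon+\mu/2$. For $n=0,\dots,4$, the moments $\sum_iB_iy_i^n$ are

$$\mu,\qquad c,\qquad \frac{\varepsilon^2\mu}6,\qquad \frac{\theta\varepsilon^3\mu}6,\qquad \frac{2\theta\varepsilon^3}3+O(\varepsilon^4).$$

Taylor's theorem therefore gives, on smooth functions,

$$B=\mu+[c\partial]+\frac{\varepsilon^2}{12}[\mu\partial^2]+\frac{\theta\varepsilon^3}{36}\big([\mu\partial^3]+\partial^4\big)+O(\varepsilon^4).$$

The product rule gives

$$\tfrac12\{[\mu\partial],D\}=[\mu\partial^2]+[\mu^2\partial],\qquad \tfrac12\{\partial^3,D\}=\partial^4+[\mu\partial^3]+\tfrac34[\mu''\partial].$$

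With our choice of $c$, it follows that

$$B=D+\tfrac12\{X,D\}+O(\varepsilon^4),\qquad B^T=D^T-\tfrac12\{X,D^T\}+O(\varepsilon^4).$$

Since $X=O(\varepsilon^2)$, Eq. (4.1) yields

$$-B\hat b=(1+\tfrac12X)\dot a+O(\varepsilon^4),\qquad B^T\hat a=(1-\tfrac12X)\dot b+O(\varepsilon^4).$$

The couplings $T^{11}$ and $T^{22}$ are centered differences. They contribute $\frac12\dot Xa$ and $-\frac12\dot Xb$, up to $O(\varepsilon^4)$, which are the remaining terms of $\partial_t\hat a$ and $\partial_t\hat b$. Thus the bulk residual of $Eu$ is $O(\varepsilon^4)$.

### 4.2 Boundary couplings

Let $z=\theta\cos(2\pi/9)-\frac12$. The triple-angle formula gives

$$z(z+1)(2z+1)=-\theta/12. \tag{4.4}$$

We place the sites symmetrically in the interval, at

$$x_j=\varepsilon\Big(j+z+\frac{\theta-1}2\Big),\qquad \varepsilon=\frac\ell{L+2z+\theta}. \tag{4.5}$$

With $\mu$ and $\mu'$ evaluated at $x=0$, define

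$$\begin{aligned}
h_a&=\frac{\lambda_-z}{z+\lambda_+},\\
h_b&=z+\Big(z^2+z+\frac1{24}\Big)\varepsilon\mu+\frac{2z+1-\theta}{24}\,\varepsilon^2\mu^2,\\
\delta&=\lambda_-\Big(1+\frac{\varepsilon\mu}2+\frac{\varepsilon^2\mu^2}{12}+\frac{2z-\theta}4\,\varepsilon^2\mu'\Big).
\end{aligned}\tag{4.6}$$

The matrix $G=\operatorname{diag}(1+h_a,1+h_b)$ is positive for small $\varepsilon$. We modify only the first bond and the first field:

$$T_1\to G^{-1/2}T_1,\qquad q_1\to(q_1-\delta)/\sqrt{\det G}. \tag{4.7}$$

At the right end, evaluate Eq. (4.6) at $x=\ell$ with $\mu'$ replaced by $-\mu'$. Using these values and $\tilde G=\operatorname{diag}(1+h_b,1+h_a)$, set

$$T_{L-1}\to T_{L-1}\tilde G^{-1/2},\qquad q_L\to(q_L-\delta)/\sqrt{\det\tilde G}. \tag{4.8}$$

The construction is covariant under $x\to\ell-x$, $(a,b)\to(b,-a)$. It is therefore enough to examine the left end.

Write $w_1=G^{1/2}W_1$, $w_L=\tilde G^{1/2}W_L$, and $w_j=W_j$ elsewhere. In terms of $W$, the equations at $2\le j\le L-1$ are the bulk equations. At $j=1$, multiply the residual by $G^{1/2}$ and use $G^{1/2}JG^{1/2}=\sqrt{\det G}\,J$. For any virtual value $W_0$, the outcome is the bulk residual plus $R/\varepsilon$, where

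$$R=\varepsilon\big[(G-1)\dot W_1+\tfrac12\dot GW_1\big]+\tfrac12T_0^TW_0+\delta JW_1. \tag{4.9}$$

Here $T_0$ is given by Eq. (4.2). Appendix B shows that for $W=Eu$ the two components satisfy

$$R_a=\varepsilon^3\rho(t)+O(\varepsilon^4),\qquad R_b=O(\varepsilon^4), \tag{4.10}$$

where $\rho$ is linear in the boundary derivatives of $u$.

We remove what remains in two steps. In the notation of Section 3.1, we now have $r=\lambda_-/\lambda_+$, $\xi=b$ and $\eta=a$. At leading order in the couplings, Eq. (4.9) reads

$$R=\big(\lambda_-(b_1-b_0),\ \lambda_+a_0-\lambda_-a_1\big)^T.$$

The frozen problem thus has the end conditions $\xi_0=\xi_1$ and $\eta_0=r\eta_1$. Equation (3.3) already satisfies the first. The second fixes the additive constant in $\eta$, since $r\ne1$. So the correction procedure of Section 3.1 still applies.

First add $\varepsilon^3\rho\,r^{j-1}$ to $b_j$ for $j\ge1$. This solves the frozen equation at $j\ge2$. At $j=1$ it contributes $\varepsilon^2\lambda_+(r-1)\rho=-\varepsilon^2\rho$, which cancels the leading term of $R_a/\varepsilon$. The residual is now $\varepsilon^3$ times a localized sequence, plus $O(\varepsilon^4)$.

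Then apply the procedure of Section 3.1 with $k=4$. The resulting $w$ defines a map $\mathcal E$ satisfying (i) and (ii) with $k=4$.

### 4.3 Correlation functions and spectra

Property (iii) is proved in Appendix C, so Eq. (2.9) holds with $k=4$. Equation (2.8) and (iii) also place a lattice frequency within $O(\varepsilon^4)$ of each continuum frequency. Appendix D shows that there are no others at bounded energy. We arrive at our main result.

**Result 2.** *Take any spacetime of Section 2.1, written in the coordinates of Appendix A, any mass, and boundary conditions with $s_\ell=-s_0$. The nearest-neighbor chain defined by Eqs. (4.2) and (4.5)–(4.8), or its image under $a\leftrightarrow b$, $\mu\to-\mu$, has the following properties.*

*(a) All correlators (2.9) have error $O(L^{-4})$. For a smearing function supported in $(0,\ell)$, the map $\mathcal E$ is the explicit local sampling (4.3).*

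*(b) In the initial stationary period, the $n$-th single-particle frequency of the chain is $\omega_n+O(L^{-4})$ for every fixed $n$, where $\omega_n$ is the $n$-th positive frequency of the QFT.*

Part (b) includes the edge mode when there is one. Taking $u_1$ and $u_2$ in part (a) to be a smooth outgoing mode and its conjugate gives the number of particles created in that mode, for example by a moving mirror, with error $O(L^{-4})$.

## 5 Flat spacetime example

### 5.1 Comparison of the two chains

Let $\mu=m$ and $Y=(2/\varepsilon)^2\sin^2(k\varepsilon/2)$, where $k$ now denotes the wave number. Inverting this relation gives

$$k^2=Y+\frac{\varepsilon^2Y^2}{12}+\frac{\varepsilon^4Y^3}{90}+\cdots, \tag{5.1}$$

a series with positive coefficients. A uniform chain with $T=\tilde v\sigma^x+pJ$ and $q=p-\varepsilon m$ has the dispersion relation

$$\omega^2=m^2+(\tilde v^2-\varepsilon mp)Y+\tfrac14(p^2-\tilde v^2)\varepsilon^2Y^2 .$$

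For the chain of Ref. [3], $\tilde v=p=1$, and $\omega^2=m^2+k^2-\varepsilon mk^2+O(\varepsilon^2)$. A first-order error remains even at $m=0$, where the open chain has the frequencies

$$\frac2\varepsilon\sin\frac{(2n-1)\pi}{4L+2}=\frac{(2n-1)\pi}{2\ell}\Big(1-\frac1{2L}+O(L^{-2})\Big).$$

For the chain (4.2), $\tilde v=c+\theta\varepsilon m$ and $p=2\theta c+\varepsilon m/2$, so

$$\omega^2=m^2+k^2+\varepsilon^4k^2\Big(\frac{m^4-m^2k^2}{144}-\frac{k^4}{90}\Big)+O(\varepsilon^6).$$

By Result 2, its open ends preserve this order.

### 5.2 Limit on the accuracy

Consider any chain (2.3) whose bulk couplings $T$ and $q$ are independent of site and time. They may depend on $\varepsilon$ in any way. Let $\omega_\pm(k)$ be its two bands. Fix $k_0>0$ and put

$$\mathcal D=\max_{|k|\le k_0}\ \max_\pm\big|\omega_\pm(k)\mp\sqrt{k^2+m^2}\big|.$$

The determinant of the Bloch matrix of Eq. (2.4) is $-\omega_+\omega_-$. It is a real, even trigonometric polynomial of degree at most two in $k\varepsilon$, whose highest coefficient is proportional to $\det T$. It is therefore a polynomial $\Pi(Y)$ of degree at most two, and at most one if $\det T=0$. If $\mathcal D\le1$, then $|m^2+k^2-\Pi(Y)|\le C\mathcal D$ on $|k|\le k_0$.

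Take the third finite difference at $Y=0,h,2h,3h$, with $h=k_0^2/4$. These points lie in the allowed range for small $\varepsilon$. The difference annihilates $\Pi$, while by Eq. (5.1) its value on $k^2$ is at least $6h^3\varepsilon^4/90$. Hence $8C\mathcal D\ge h^3\varepsilon^4/15$. If $\det T=0$, the second difference similarly gives $4C\mathcal D\ge h^2\varepsilon^2/6$.

**Result 3.** *There is a constant $C_0(m,k_0)>0$ such that, for small $\varepsilon$, every uniform chain (2.3) has $\mathcal D\ge C_0\varepsilon^4$. If $\det T=0$, then $\mathcal D\ge C_0\varepsilon^2$.*

The tuning (2.6) amounts to $\det T=p^2-p_*^2=0$. A uniform chain that obeys it cannot go beyond second order, however its velocity, mass and length are renormalized.

## 6 Summary

We have proved that open spin chains converge to Majorana QFTs in time-dependent curved spacetimes, with a boundary condition fixed by the sign of $p$. This frees the magnitude of $p$ to be chosen for accuracy. The choice $p=2/\sqrt3$, together with explicit corrections in the bulk and on one bond and one site at each end, lowers the error from $O(L^{-1})$ to $O(L^{-4})$. No longer-range interaction is needed.

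The estimates concern smeared fields and fixed modes over finite times. Their constants depend on the geometry and can grow quickly once a horizon forms. Composite operators at a point, such as the energy density used in Ref. [5], require renormalization and are not covered. Result 3 does not exclude higher orders from couplings modulated on the lattice scale or from nonlocal encodings. A fourth-order treatment of the boundary conditions with an unpaired zero mode also remains open.

## A Conformal coordinates with boundaries at rest

The construction follows Moore's treatment of a cavity [1]. Let $U$ and $V$ solve

$$\dot U+(\beta+v)U'=0,\qquad \dot V+(\beta-v)V'=0 .$$

For $t\le0$ take

$$U=t-\int_0^x\frac{dx}{v+\beta},\qquad V=t+\int_0^x\frac{dx}{v-\beta}.$$

Then $V-U$ equals $0$ at $x=0$ and a positive constant $2\tilde\ell$ at $x=\ell$. Impose these two relations for all $t\le t_f$. At each timelike boundary they give the incoming function in terms of the outgoing one. A null ray traced backward reaches $t=0$ after finitely many reflections, so $U$ and $V$ are smooth and uniquely determined.

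The inequalities $U'<0<V'$ are preserved along rays. They are also preserved at reflections, where $(\beta+v)U'=(\beta-v)V'$. With $\tilde t=(U+V)/2$ and $\tilde x=(V-U)/2$, the metric becomes

$$ds^2=\Omega^2(-d\tilde t^2+d\tilde x^2),\qquad \Omega^2=-\frac{\gamma^2}{U'V'}>0 .$$

On each slice of constant $t$, $\tilde x$ increases from $0$ to $\tilde\ell$. Each curve of constant $\tilde x$ is timelike, and $\tilde t$ increases along it. The new coordinates are therefore global.

In the far past $\partial_{\tilde t}=\partial_t$, so the vacuum is unchanged. After a shift of $\tilde t$, the factor $\Omega$ is stationary for $\tilde t\le0$. Extend $\Omega$ smoothly beyond the image of $t=t_f$. By causality this does not affect the original region. The conditions (2.2) state that the spinor is an eigenvector of the gamma matrix normal to the boundary, so they keep their form. Dropping the tildes gives Eq. (4.1) with $\mu=m\Omega$.

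## B Expansion of the residual at the boundary

Set $\varepsilon=1$, and count each derivative and each factor of $\mu$ as one order. The symbol $O_n$ stands for a remainder of order $\varepsilon^n$. In this appendix $\mu$, $a$, $b$ and their derivatives are evaluated at $x=0$.

Put $g(t)=b(t,0)$. Equation (4.1) and $a=0$ give

$$\begin{gathered}
b'=-\mu g,\qquad b''=\ddot g+(\mu^2-\mu')g,\qquad a'=-\dot g,\qquad a''=\dot\mu g,\\
a'''=-\dddot g-(\mu^2+\mu')\dot g+(\dot\mu'-\mu\dot\mu)g .
\end{gathered}$$

The sampled fields (4.3) are

$$\begin{aligned}
\hat a(x)&=\Big(x+\frac\mu{24}+\frac{\mu'x}{16}\Big)a'+\Big(\frac{x^2}2+\frac{\mu x}{24}\Big)a''+\Big(\frac{x^3}6+\frac\theta{72}\Big)a'''+O_4,\\
\hat b(x)&=F(x)g+\frac{x^2}2\ddot g+O_3,\qquad F(x)=1-\mu x+\frac{\mu^2-\mu'}2x^2+\frac{\mu^2}{24}-\frac{\mu'}{48}.
\end{aligned}$$

Let $y=z+\frac12$. By Eq. (4.5), the components of $W_0$ and $W_1$ are

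$$a_0=\hat a(z+\lambda_-),\qquad a_1=\hat a(z+\lambda_+),\qquad b_0=\hat b(y-1),\qquad b_1=\hat b(y).$$

**First component.** We have $R_a=h_a\dot a_1+\frac12T_0^{21}b_0+\delta b_1+O_3$. The coefficient of $\ddot g$ is $-h_a(z+\lambda_+)+\lambda_-z=0$. The coefficient of $g$ vanishes through second order because

$$-\tfrac12T_0^{21}=\lambda_-\Big(1-\frac\mu2+\frac{\mu^2}{12}-\frac{2z+\theta}4\mu'\Big)+O_3,\qquad \frac{F(y-1)}{F(y)}=1+\mu+\frac{\mu^2}2+z\mu'+O_3,$$

and the product of these is $\delta+O_3$. Thus $R_a=O_3$.

**Second component.** Here

$$R_b=\big(h_b\dot b_1+\tfrac12\dot h_bb_1\big)+\big(\tfrac12T_0^{12}a_0-\delta a_1+\tfrac12T_0^{22}b_0\big). \tag{B.1}$$

Put $P=1+\mu/2+\mu^2/12+z\mu'/2$. To the order needed,

$$\tfrac12T_0^{12}=\lambda_+\Big(P+\frac{\theta\mu'}4\Big),\qquad \delta=\lambda_-\Big(P-\frac{\theta\mu'}4\Big),\qquad \tfrac12T_0^{22}=\frac{\dot\mu+z\dot\mu'}{48}.$$

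The functional $f\mapsto\lambda_+f(z+\lambda_-)-\lambda_-f(z+\lambda_+)$ sends $1,x,x^2,x^3$ to

$$1,\qquad z,\qquad z^2-\frac1{12},\qquad z^3-\frac z4-\frac\theta6 .$$

Also $\lambda_+a_0+\lambda_-a_1=(2\theta z+\frac16)a'+O_2$. The second bracket of Eq. (B.1) is therefore $-\kappa\dddot g-Q_1\dot g+Q_0g+O_4$, with

$$\begin{aligned}
\kappa&=\frac{z^3}6-\frac z{24}-\frac\theta{72},\\
Q_1&=z+\Big(\frac z2+\frac1{24}\Big)\mu+\Big(\frac z{12}+\frac1{48}+\kappa\Big)\mu^2+\Big(\frac{z^2}2+\frac{11z}{48}+\frac\theta{24}+\kappa\Big)\mu',\\
Q_0&=\Big(\frac{z^2}2-\frac1{48}\Big)\dot\mu+\Big(\frac{z^2}4+\frac z{48}-\frac1{96}-\kappa\Big)\mu\dot\mu+\Big(\kappa+\frac z{48}\Big)\dot\mu' .
\end{aligned}$$

With $F=F(y)$, the first bracket is

$$\tfrac12zy^2\dddot g+h_bF\dot g+\big(h_b\dot F+\tfrac12\dot h_bF\big)g+O_4 .$$

Equation (4.4) implies

$$\kappa=\frac{zy^2}2=-\frac{z^2}4-\frac z8-\frac\theta{48},\qquad y\Big(z^2+z+\frac1{24}\Big)=\frac{y-\theta}{24}. \tag{B.2}$$

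The first equality cancels the terms in $\dddot g$. Inserting $h_b$ from Eq. (4.6) and using Eq. (B.2), we find

$$\begin{aligned}
h_bF&=z+\Big(\frac z2+\frac1{24}\Big)\mu+\Big(\frac z{12}+\frac1{48}+\kappa\Big)\mu^2-\Big(\kappa+\frac z{48}\Big)\mu'+O_3,\\
h_b\dot F+\tfrac12\dot h_bF&=\Big(\frac1{48}-\frac{z^2}2\Big)\dot\mu+\Big(2\kappa+\frac{5z+\theta}{48}+\frac1{96}\Big)\mu\dot\mu-\Big(\kappa+\frac z{48}\Big)\dot\mu'+O_4 .
\end{aligned}$$

By the last expression for $\kappa$ in Eq. (B.2), these equal $Q_1$ and $-Q_0$ to the stated orders. Hence $R_b=O_4$, which proves Eq. (4.10).

## C Inner product of the lattice solutions

We prove (iii) with $k=4$. By (i) and (ii), $(\mathcal Eu_1,\mathcal Eu_2)_\varepsilon$ is constant in time up to $O(\varepsilon^4)$. We may therefore evaluate it at any convenient time.

Suppose first that $u_1$ vanishes near both ends at some time. At that time $\mathcal Eu_1=Eu_1$, and $\mathcal Eu_2=Eu_2+O(\varepsilon^4)$ on its support. By Poisson summation, the Riemann sum of a smooth function of compact support equals its integral up to any power of $\varepsilon$. The terms linear in $X$ cancel on integration by parts, and the quadratic terms are $O(\varepsilon^4)$. This proves (iii) for such $u_1$.

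It remains to write a general solution $u$ as a sum of such solutions. Choose $t_0<-2\ell$ and $0<\tau<\ell/4$. Multiply $b(t,0)$ by a cutoff that equals one near $t_0$ and is supported in $|t-t_0|<\tau/2$. Use this function and $a=0$ as data on $x=0$, and solve Eq. (4.1) as a hyperbolic evolution in $x$. The result agrees with $u$ near $(t_0,0)$. At time $t_0+\tau$ it vanishes for $x<\tau/2$.

At that time, multiply it by a cutoff equal to one for $x\le2\tau$ and to zero for $x\ge3\tau$. Let $u_{\rm l}$ be the solution with these data, which vanish near both ends. By finite propagation speed, $u_{\rm l}(t_0)$ agrees with $u(t_0)$ near $0$ and vanishes near $\ell$. Construct $u_{\rm r}$ in the same way at the other end. Then $u-u_{\rm l}-u_{\rm r}$ vanishes near both ends at $t_0$, and (iii) follows by linearity.

## D Absence of spurious levels

Let $\mu$ be independent of time. Take normalized lattice eigenvectors whose frequencies stay bounded as $\varepsilon\to0$, and write them in the variables $W_j=(a_j,b_j)^T$. Define

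$$d_0=0,\qquad d_j=b_{j+1}-b_j\quad(1\le j<L),\qquad d_L=-(1-r)b_L .$$

Including both end sites, the equation for $a_j$ says that the sequence $\lambda_+d_j-\lambda_-d_{j-1}$ has norm $O(\varepsilon)$. Since $\lambda_+-\lambda_-=1$, the triangle inequality gives $\|d\|=O(\varepsilon)$. The linear interpolation of $b$ is therefore bounded in $H^1$, and $b_L=O(\sqrt\varepsilon)$. By reflection, $a$ is also bounded in $H^1$, and $a_1=O(\sqrt\varepsilon)$.

A subsequence thus converges uniformly to a normalized function with $a(0)=b(\ell)=0$. Testing the lattice equation against smooth functions of compact support shows that the limit is an eigenfunction of $K$ with the limiting frequency. Orthogonal eigenvectors have orthogonal limits. The continuum eigenvalues are simple, so two lattice levels cannot approach the same one. Zero is not a continuum eigenvalue for these boundary conditions. The levels found from Eq. (2.8) are therefore the only ones at bounded energy.
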